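# Greed is PSPACE-complete on sparse graphs of oriented valued constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaznatcheev and Vazquez Alferez showed that greedy local search can take $7(2^n-1)$ steps on an oriented binary Boolean valued constraint satisfaction problem (VCSP) with $6n$ variables, maximum degree 3 and pathwidth 2. We ask how much worse greed can be on this class. We show that it is PSPACE-complete to decide whether greedy local search ever flips a given variable. With one unoriented constraint, it is PSPACE-complete to decide whether it reaches the better of two peaks. Unless P = PSPACE, neither the degree nor the pathwidth can be lowered. We also raise the lower bound on the number of steps for $N$ variables from $\Omega(2^{N/6})$ to $\Omega(3^{N/9})$, and show that all but an exponentially small fraction of initial assignments lead to exponentially many steps. All of these results extend to methods that are only approximately greedy.

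## 1 Introduction

A local search method can be slow and still be easy to understand. If its long run merely counts in binary, then we can tell what it will do without running it. This distinction is known for the simplex method. The shadow vertex rule takes exponential time but has a path that can be recognized in polynomial time [1], whereas predicting Dantzig's rule is PSPACE-complete [4]. Which kind of slowness does greedy local search have on the simplest VCSPs?

In terms of degree, all ascents of binary Boolean VCSPs are at most quadratic for maximum degree 2 [8]. For degree 3, Heimann, Hoang and Hougardy [6] recently constructed instances where all ascents from some assignment are exponential. Computing a peak reachable from a given assignment is PSPACE-complete for many local search problems [16], including Max-Cut of degree 4 [15]. These hardness results need multiple peaks and come with no bound on treewidth.

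In terms of treewidth, all ascents are at most quadratic on trees [9]. Exponential steepest ascents were found for pathwidth 7 [2], pathwidth 4 [10] and pathwidth 3 [5, 11]. Kaznatcheev and Vazquez Alferez [12], and in parallel van Marle [14], reached pathwidth 2 and degree 3. The instances of [12] take $7(2^n-1)$ steps on $6n$ variables. They are also *oriented*, so they have a single peak that many other methods find in quadratically many steps [11]. Later work made all ascents exponential at pathwidth 3 using ternary constraints [13], and some ascent exponential at treedepth 3 using unbounded degree [3]. To our knowledge, [12] remains the strongest result for greed on oriented instances of degree 3 and pathwidth 2.

In this paper, we strengthen that result in two ways while keeping all of its restrictions. In Section 3, we construct two families of oriented instances of degree 3 and pathwidth 2 (Propositions 1 and 2). In Section 4, we analyze their steepest ascents.

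- On the instance $\mathcal T_n$, with $9n$ variables, greedy local search takes $6(3^n-1)$ steps. It also takes exponentially many steps from almost every initial assignment (Theorem 4).
- On the instance $\mathcal C_\Phi$, greedy local search evaluates a quantified Boolean formula $\Phi$ (Theorem 7). Hence predicting it is PSPACE-complete (Theorem 8).

We take from [12] the six-variable doubling gadget and the idea that a small fitness increase makes a gadget wait. Our new step is to treat the sizes of these increases as data, which later gadgets can store, test and modify. A waiting flip then behaves like an inertial delay in an asynchronous circuit [18].

## 2 Background

A binary Boolean VCSP on $N$ variables implements a *fitness function*
$$\mathcal C(x)=\sum_v c_vx_v+\sum_{\{u,v\}}c_{uv}x_ux_v$$
with integer weights. Its *constraint graph* has an edge $\{u,v\}$ whenever $c_{uv}\ne0$. A *path decomposition* is a sequence of vertex sets, called bags, that covers all vertices and edges and in which the bags containing any one vertex are consecutive. The *pathwidth* is the least possible size of the largest bag, minus one.

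Let $\nabla_v\mathcal C(x)=c_v+\sum_u c_{uv}x_u$. We say that $v$ *sign-depends* on $u$ if flipping $u$ changes the sign of $\nabla_v\mathcal C$ at some assignment. An instance is *oriented* if no two variables sign-depend on each other [11].

The *gain* of a flip is the change in fitness that it causes. A *peak* is an assignment with no flip of positive gain. An *ascent* is a sequence of flips of positive gain that ends at a peak. For an integer $K\ge1$, an ascent is *$K$-steep* if every step gains at least $1/K$ times the largest gain available. Greedy local search follows a 1-steep ascent, however it breaks ties.

A variable *rises* when it flips to 1 and *falls* when it flips to 0. Inside gadgets, we identify a variable with its value.

## 3 Construction of $\mathcal T_n$ and $\mathcal C_\Phi$

We first describe the instances as circuits, which determines their constraint graphs. We then assign the weights.

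A *circuit* is an acyclic digraph on the variables. Each variable has one or two *inputs*, which are literals of its parents. Its *target* is either the OR of its inputs or the AND of two inputs. A variable is *unstable* if it differs from its target. A set of variables is *at rest* if none of them is unstable.

An OR variable also carries non-negative integer *labels*: a rise label $r_i$ for each input and one fall label $f$. A larger label will mean a smaller gain, and so a longer wait. We write $v\leftarrow\ell\,[r,f]$ for a variable with the single input $\ell$, and we omit the labels when they are all zero.

We use five gadgets. Each has an *entry* $a$, which copies the gadget's input with zero labels, and an *exit* $z$.

| Gadget | Variables other than $a$ |
|---|---|
| Doubler $D(d)$ | $s\leftarrow a\,[0,d]$; $s'\leftarrow s$; $t\leftarrow a\,[d,0]$; $t'\leftarrow t$; $z\leftarrow s'\wedge\neg t'$ |
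| Tripler $T(d)$ | $s\leftarrow a\,[0,d+1]$; $s'\leftarrow s$; $t\leftarrow a\,[d,0]$; $t'\leftarrow t\,[0,d]$; $b\leftarrow s'\wedge\neg t'$; $y\leftarrow t\,[d,0]$; $y'\leftarrow y$; $z\leftarrow b\vee y'$ |
| Delay $L(r,f)$ | $s\leftarrow a\,[r,f]$; $z\leftarrow s$ |
| Dropper $P(\alpha,\beta)$ | $g\leftarrow a\,[0,\beta]$; $p\leftarrow g$; $h\leftarrow p\,[\alpha,0]$; $k\leftarrow h$; $z\leftarrow a\wedge k$ |
| Reader $R(\delta,\beta)$ | $p\leftarrow a\,[0,\beta]$; $z\leftarrow p$; $g\leftarrow a\,[0,\delta+1]$; $k\leftarrow\neg g$; $h\leftarrow k\vee p$; $h'\leftarrow h$ |

In the reader, $h$ has rise label 0 for the input $k$, rise label $\delta-1$ for the input $p$, and fall label $\delta-1$. The doubler is the gadget of [12] in our notation. Note that every variable with a positive label has a child in its own gadget, and that no exit has a positive label.

A *chain* is a sequence of gadgets in which each exit is the input of the next gadget. The input of the first gadget is the constant 1. The initial assignment $x^0$ is the one that would be at rest if this constant were 0. It sets $k=h=h'=1$ in every reader and sets all other variables to 0.

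**The chain $\mathcal T_n$** is $T(2n-1),T(2n-3),\dots,T(1)$.

**The chain $\mathcal C_\Phi$** is built from a formula $\Phi=Q_n\xi_n\cdots Q_1\xi_1\,\varphi$, where $\varphi$ is in conjunctive normal form with $M$ clauses. Let $m=2n+1$. We obtain a monotone formula $\psi(\zeta_1,\dots,\zeta_m)$ from $\varphi$ by replacing the literal $\xi_i$ with $\zeta_{2i}$, replacing $\neg\xi_i$ with $\zeta_{2i+1}$, and adding $\zeta_1$ to every clause.

Put $\delta_j=2M+4j$. Put $\tau_i=2$ if $Q_i=\exists$ and $\tau_i=3$ if $Q_i=\forall$. The *counter* $\mathrm{Cnt}(j,j',\tau)$ consists of $\tau-1$ copies of $P(\delta_j-1,\delta_{j'}+1)$ followed by $L(0,\delta_{j'}+1)$. The chain has three parts:

1. the doublers $D(\delta_m),\dots,D(\delta_1),D(1)$;
2. for $c=1,\dots,M$ in turn, one reader $R(\delta_j,2c+1)$ for each $\zeta_j$ in clause $c$ of $\psi$, followed by $L(2c,0)$;
3. $\mathrm{Cnt}(1,1,2)$, followed by $\mathrm{Cnt}(2i,2i+1,\tau_i)$ for $i=1,\dots,n$.

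The number of variables and the largest label are both linear in the size of $\Phi$.

**Proposition 1.** *The graphs of $\mathcal T_n$ and $\mathcal C_\Phi$ have maximum degree 3 and pathwidth 2. The cycles of $\mathcal C_\Phi$ are vertex-disjoint.*

*Proof.* The degrees and cycles can be read from the table. Each gadget has a path decomposition with $a$ in the first bag and $z$ in the last:

- $D$: $\{a,s,t\},\{s,s',t\},\{s',t,t'\},\{s',t',z\}$.
- $T$: $\{a,s,t\},\{s,s',t\},\{s',t,b\},\{t,t',b\},\{t,b,y\},\{b,y,y'\},\{b,y',z\}$.
- $L$: $\{a,s,z\}$.
- $P$: $\{a,g,p\},\{a,p,h\},\{a,h,k\},\{a,k,z\}$.
- $R$: $\{a,p,g\},\{p,g,k\},\{p,k,h\},\{p,h,h'\},\{p,z\}$.

Join consecutive decompositions by a bag holding one gadget's exit and the next gadget's entry. This gives width 2. Both graphs contain a cycle, so their pathwidth is not smaller. ∎

We now turn to the weights. For an arc $v\to u$, let $\eta_{vu}=x_u$ if the input of $u$ is $x_v$, and let $\eta_{vu}=1-x_u$ if it is $\neg x_v$. The child $u$ *assists* $v$ if $\eta_{vu}\ne x_v$. In words, $u$ already has the value towards which flipping $v$ would push it.

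An unstable variable $v$ has a *depth*. If $v$ is an OR variable and no child assists it, then its depth is $f$ when it is about to fall, and $r_i$ when it is about to rise with only its $i$th input true. In every other case its depth is 0. A flip is *fast* if its depth is 0 and *slow* otherwise. An ascent is *orderly* if it always flips an unstable variable of least depth.

Fix $K$ and let $\Delta$ be the largest label. Put $\gamma(d)=(K+1)^{\Delta-d}$ and $G=\gamma(0)$. We process the variables in reverse topological order. Given the total weight $O_v$ of the arcs leaving $v$, define the weights $w_i$ of the arcs entering $v$, and an offset $\theta_v$, by
$$
\begin{aligned}
\text{OR:}\quad& w_i=O_v+\gamma(f)+\gamma(r_i), &\theta_v&=-O_v-\gamma(f),\\
\text{AND:}\quad& w_1=w_2=O_v+2G, &\theta_v&=G-2w_1.
\end{aligned}
$$
An arc of weight $w$ becomes a binary constraint of weight $w$ if its literal is positive and $-w$ if it is negated. We choose the unary weight $c_v$ so that
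$$\nabla_v\mathcal C(x)=\theta_v+\sum_i w_i\ell_i+\sum_{v\to u}w_{vu}\eta_{vu},\tag{1}$$
where the $\ell_i$ are the inputs of $v$. This is possible because the non-constant terms of the two sides already agree. The constant input of the first gadget is absorbed into a unary weight. Every arc has weight at most $2^{N+1}G$, so all weights have $O(N+\Delta\log(K+1))$ bits.

**Proposition 2.** *The resulting VCSP is oriented and has a unique peak. A flip has positive gain exactly when its variable is unstable. Every $K$-steep ascent is orderly.*

*Proof.* The last sum in (1) lies between 0 and $O_v$. For an OR variable, (1) is therefore at most $-\gamma(f)$ if all inputs are false, and at least $\gamma(r_i)$ if input $i$ is true. For an AND variable, it is at least $G$ if both inputs are true, and at most $-G$ otherwise. So the sign of (1) is determined by the target of $v$. Hence the improving flips are those of unstable variables, a variable sign-depends only on its parents, and the only peak is the assignment at rest.

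Next, every arc has weight at least $G$. This is immediate if its head has no child, since all labels of the head are then zero. Otherwise it follows by reverse induction from $w_i\ge O_v$.

By (1), the gain of an unstable variable is its gain with no assisting children plus the weights of the arcs to its assisting children. So a flip of depth $d>0$ gains exactly $\gamma(d)$, and a fast flip gains at least $G$. Since $\gamma(d-1)>K\gamma(d)$, a $K$-steep ascent never takes a flip while one of smaller depth is available. ∎

From here on we need only depths, and not weights.

## 4 Steepest ascents in the landscapes of $\mathcal T_n$ and $\mathcal C_\Phi$

Fix an orderly ascent of a chain from $x^0$. We summarize what the first $i$ gadgets pass to the rest of the chain by a word, formed as follows.

For each slow step in these gadgets, write the letter $\sigma_d$, where $d$ is the depth of the step and $\sigma$ is the current value of the $i$th exit. Append $\sigma_\infty$, where $\sigma$ is the final value of that exit. Then *reduce* the word: repeatedly replace $\sigma_d\sigma_e$ by $\sigma_{\max(d,e)}$, and finally delete the first letter if it carries the exit's initial value.

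The result is the *output signal* of gadget $i$ and the *input signal* of gadget $i+1$. The first gadget has input signal $1_\infty$. We call $1_d$ a *pulse* and $0_d$ a *gap*, each of depth $d$.

The *response* of a gadget to a signal is the following run of that gadget alone. Start at rest, and process each letter $\sigma_d$ in turn:

1. Set the input to $\sigma$.
2. While some variable has depth less than $d$, flip one of least depth. For each slow flip, write the current exit value with the depth of that flip.
3. Write the current exit value with depth $d$.

A *burst* is a maximal sequence of fast flips within one letter. The response is *clean* if step 2 never stops with a variable of depth exactly $d$, the exit flips at most once per burst, and the choices in step 2 affect only the order of flips within bursts.

**Lemma 3.** *Suppose that each of the first $i$ gadgets responds cleanly to its input signal. Then, in the ascent, gadget $i$ makes exactly the flips of its response. Its output signal is the reduction of the word written by the response, and its exit flips once for each letter of that signal.*

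*Proof.* We use induction on $i$, and also show that the $i$th exit flips at most once in any uninterrupted sequence of fast steps. Call the first $i-1$ gadgets *upstream*. Since exits have no positive labels, the stability and depths of upstream variables depend only on upstream variables.

Gadget $i$ stays at rest until its input first flips. Split the remainder of the ascent at the flips of this input. By induction, there is one stretch for each input letter. Consider the stretch for $\sigma_d$.

If $d<\infty$, the stretch contains an upstream step of depth $d$. When that step is taken, gadget $i$ has no variable of smaller depth. Conversely, suppose that gadget $i$ takes a slow step during the stretch. Then no upstream fast flip is available. So the next upstream step is slow, is already available, and is among those reduced into $\sigma_d$. The step of gadget $i$ therefore has depth at most $d$.

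By cleanness, the gadget makes exactly the flips of step 2, and it finishes them before any upstream step of depth $d$. If $d=\infty$, the same holds with the end of the ascent in place of that step.

An upstream slow step taken before gadget $i$ finishes is no deeper than the gadget's next slow step, and it is written with the same exit value. It therefore disappears in the reduction. The remaining letters of the stretch carry the final exit value and have maximum depth $d$. This gives the claimed signal.

Finally, an uninterrupted sequence of fast steps contains at most one burst of gadget $i$. If it follows a slow step of gadget $i$, then nothing upstream moves. Otherwise a burst can only be triggered by the input, which flips at most once. So the exit flips at most once in the sequence, and each of its flips starts a new letter. ∎

The same proof applies to a chain that starts at rest for input 1 and is given the constant input 0, with input signal $0_\infty$.

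**Theorem 4.** *Every $K$-steep ascent from $0^{9n}$ in the landscape of $\mathcal T_n$ has length $6(3^n-1)$. Moreover, for $1\le j\le n$, from all but a fraction $(63/64)^j$ of the initial assignments every $K$-steep ascent has length at least $3^{n-j}$.*

*Proof.* Consider $T(d)$ at rest, and let its input change with a letter of depth $e>d+1$. We list the flips of the response, with bursts in parentheses and each slow flip subscripted by its depth:
$$
\begin{aligned}
\text{input rises:}\quad&(a\,s\,s'\,b\,z)\;\;t_d\;\;(t'\,b\,z)\;\;y_d\;\;(y'\,z),\\
\text{input falls:}\quad&(a\,t\,y\,y'\,z)\;\;t'_d\;\;(b\,z)\;\;s_{d+1}\;\;(s'\,b\,z).
\end{aligned}
$$
In the second line, both $t'$ and $s$ wait after the first burst, and $t'$ goes first because it is shallower. Both lines are clean, take 12 steps and end at rest. They rewrite
$$1_e\mapsto1_d\,0_d\,1_e,\qquad 0_e\mapsto0_d\,1_{d+1}\,0_e.$$
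Every output letter has depth at least $d$, which is deep enough for the next gadget $T(d-2)$. By Lemma 3, the $i$th gadget receives $3^{i-1}$ letters. The total length is $12\sum_{i=1}^n3^{i-1}=6(3^n-1)$.

For the second claim, call a gadget *primed* if initially $(s,s',t,t',y,y')=(1,1,0,0,0,0)$. In a uniformly random assignment, the gadgets are primed independently with probability $1/64$. So it suffices to show that the ascent has at least $3^{n-i}$ steps whenever the $i$th gadget, say $T(d)$, is primed.

While these six variables keep their values, $s',t',y,y'$ are stable. Exactly one of $s,t$ is unstable, whatever the value of $a$, and its depth is at least $d$. So the ascent must eventually flip $s$ or $t$ at depth at least $d$. At that moment no variable has depth less than $d$. In particular $b=z=1$, and all later gadgets are at rest, since their labels are less than $d$.

The ensuing burst, $(s'\,b\,z)$ or $(t'\,b\,z)$, makes $z$ fall. After it, every unstable variable in the first $i$ gadgets has depth at least $d$. So the later gadgets run to rest without interruption, and by the rewriting rules the last exit flips $3^{n-i}$ times. ∎

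We now turn to $\mathcal C_\Phi$. Its doublers produce one pulse for each assignment to $\zeta$. Its readers and delays erase the pulses that violate a clause, and its counters evaluate the quantifiers.

Let $S$ be a set of bit vectors $\rho=(\rho_j,\dots,\rho_m)$, ordered as binary numbers with $\rho_m$ most significant. Let $\langle S\rangle$ denote a signal that has:

- one pulse for each $\rho\in S$, in increasing order;
- a gap of depth $\delta_i$ between consecutive pulses, where $i$ is the highest bit in which their vectors differ;
- the gap $0_\infty$ after the last pulse.

The signal $\langle\emptyset\rangle$ is empty. We write $\langle S\rangle_d$ if all pulses have depth $d$. The vector $\rho$ stands for the assignment $\zeta_i=1-\rho_i$.

For $\rho<\rho'<\rho''$, the highest bit in which $\rho$ and $\rho''$ differ is the larger of the corresponding bits for $\rho,\rho'$ and for $\rho',\rho''$. So *erasing* a pulse that is shallower than all gaps, which means changing its value to 0 and reducing, turns $\langle S\rangle$ into $\langle S\setminus\{\rho'\}\rangle$, where $\rho'$ is its vector.

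The next lemma shows that a reader recovers any chosen bit of $\rho$ from the gaps alone.

**Lemma 5.** *Let $S\subseteq\{0,1\}^m$ contain every vector with $\rho_1=0$. Suppose that $\beta$ and all pulse depths of $\langle S\rangle$ lie between 1 and $2M+1$. Then $R(\delta_j,\beta)$ responds cleanly to $\langle S\rangle$. Its only effect is to change the depth $e$ of each pulse with $\rho_j=0$ to $\max(e,\beta)$.*

*Proof.* We show that just before the pulse for $\rho$,
$$a=p=z=0,\qquad h=h'=1-\rho_j,\qquad k=\neg g,\qquad k\le h.\tag{2}$$
This holds for the first pulse, which has $\rho=0$.

When the input rises, a burst sets $a=p=z=g=1$ and $k=0$. The variable $h$ is not assisted, because $h'=h$. If $h=0$, then $k=0$ throughout. So whenever $h$ is unstable, it has depth $\delta_j-1>2M+1$. It therefore keeps its value during the pulse, and the reader writes $1_e$.

When the input falls, $a$ falls and $g$ waits at depth $\delta_j+1$. If $h=0$, then $h$ assists $p$, so $p$ and $z$ fall in the same burst. If $h=1$, then no child assists $p$. In that case $p$ falls at depth $\beta$, which writes $1_\beta$, and then $z$ falls. This gives the claimed pulse depth.

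Let the gap have depth $\delta_i$, and let $\rho'$ be the next vector of $S$. Since $S$ contains all even numbers, $i$ is the lowest nonzero bit of $\rho'$, and $\rho'$ agrees with $\rho$ above $i$. There are three cases.

- If $i<j$, nothing else flips, and $\rho'_j=\rho_j$.
- If $i=j$, then $\rho_j=0$ and $\rho'_j=1$. Here $h$ falls at depth $\delta_j-1$, followed by $h'$, while $g$ keeps waiting.
- If $i>j$, then $\rho'_j=0$. First $h$ and $h'$ fall, if they are 1. Then $g$ falls at depth $\delta_j+1$, and a burst raises $k,h,h'$.

In every case (2) holds for $\rho'$. The final gap behaves as in the third case. All these additional slow flips occur with $z=0$ and are shallower than the gap, so they disappear in the reduction. No waiting variable has the same depth as the current letter, and the outcome of each burst is determined, so the response is clean. ∎

**Lemma 6.** *Let $S$ be a set of vectors $(\rho_j,\dots,\rho_m)$, let $j\le j'\le m$, and let $d<\delta_j-1$. The gadgets of $\mathrm{Cnt}(j,j',\tau)$ respond cleanly and turn $\langle S\rangle_d$ into $\langle S'\rangle_{\delta_{j'}+1}$. Here $S'$ consists of the vectors $(\rho_{j'+1},\dots,\rho_m)$ that have at least $\tau$ extensions in $S$.*

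*Proof.* Put $\alpha=\delta_j-1$ and $\beta=\delta_{j'}+1$. All pulses are shallower than $\alpha$ and all gaps are deeper. Group the pulses by their bits above $j'$. Gaps inside a group are shallower than $\beta$, and the gap after a group is deeper than $\beta$.

Consider a dropper at rest at the start of a group. The first pulse raises $a,g,p$. It ends while $h$ is still waiting at depth $\alpha$, so $z$ stays 0. In the following gap, $a$ falls, then $h$ rises at depth $\alpha$, and then $k$ rises. Meanwhile $g$ waits at depth $\beta$.

For the remainder of the group, $g=p=h=k=1$, so $z$ copies the input in bursts $(a\,z)$. In the gap after the group, $g$ falls and the burst $(p\,h\,k)$ returns the gadget to rest. Both slow flips occur with $z=0$ inside deeper gaps. So the dropper erases the first pulse of each group and changes nothing else.

After $\tau-1$ droppers, a group has a pulse left exactly when it began with at least $\tau$. In $L(0,\beta)$, the first remaining pulse raises $a,s,z$. The variable $s$ then stays 1 through the gaps inside the group. It falls at depth $\beta$ in the gap after the group, followed by $z$. So each nonempty group becomes one pulse of depth $\beta$. All the responses described are clean. ∎

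**Theorem 7.** *In every $K$-steep ascent from $x^0$ in the landscape of $\mathcal C_\Phi$, the last exit flips exactly twice if $\Phi$ is true and never flips if $\Phi$ is false.*

*Proof.* By Proposition 2 and Lemma 3, it suffices to follow the signal through the three parts of the chain.

*Doublers.* From rest, $D(d)$ responds to a letter of depth $e>d$ by
$$(a\,s\,s'\,z)\;t_d\;(t'\,z)\qquad\text{or}\qquad(a\,t\,t'\,z)\;s_d\;(s'\,z),$$
according to whether its input rises or falls. Both responses are clean, end at rest, and rewrite $\sigma_e\mapsto1_d0_e$. The first doubler outputs $1_{\delta_m}0_\infty$. Each later doubler splits every pulse into two pulses, separated by a gap with the old pulse's depth. So the first part outputs $\langle\{0,1\}^m\rangle_1$.

*Clauses.* Let $S_c$ be the set of vectors that satisfy the first $c$ clauses of $\psi$. Every clause contains $\zeta_1$, so $S_c$ contains all vectors with $\rho_1=0$.

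Suppose that the readers of clause $c$ receive $\langle S_{c-1}\rangle_{2c-1}$. By Lemma 5, they deepen the pulses that satisfy this clause to $2c+1$ and leave the others at $2c-1$. In $L(2c,0)$, the variable $s$ rises only during a pulse deeper than $2c$, and it falls fast. So this delay responds cleanly and rewrites
$$1_{2c-1}\mapsto0_{2c-1},\qquad1_{2c+1}\mapsto0_{2c}1_{2c+1},\qquad0_e\mapsto0_e.$$
Its output is $\langle S_c\rangle_{2c+1}$. By induction, the second part outputs $\langle S_M\rangle_{\delta_0+1}$.

*Quantifiers.* A counter that starts at bit $j$ receives pulses of depth $\delta_{j-1}+1<\delta_j-1$, so Lemma 6 applies to each counter in turn. The first counter outputs the satisfying assignments of
$$\psi_0=\psi|_{\zeta_1=0}\wedge\psi|_{\zeta_1=1}=\psi|_{\zeta_1=0}.$$
The counter for $Q_i$ outputs those of $\psi_i$, which is true when at least $\tau_i$ of the four values of $(\zeta_{2i},\zeta_{2i+1})$ satisfy $\psi_{i-1}$.

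Each $\psi_i$ is monotone. So, with the other variables fixed, the four values $F_{00},F_{01},F_{10},F_{11}$ of $\psi_{i-1}$ satisfy $F_{00}\le F_{01},F_{10}\le F_{11}$. At least two of them are true exactly when $F_{10}\vee F_{01}$ holds. At least three are true exactly when $F_{10}\wedge F_{01}$ holds. The pairs $10$ and $01$ encode $\xi_i=1$ and $\xi_i=0$, so $\psi_n$ is the truth value of $\Phi$.

The final signal is therefore $1_{\delta_m+1}0_\infty$ if $\Phi$ is true, and it is empty otherwise. ∎

To state the decision problems, let greedy local search break ties by least index.

**Theorem 8.** *For binary Boolean VCSPs of maximum degree 3 and pathwidth 2 with a given initial assignment, it is PSPACE-complete to decide:*

1. *whether greedy local search ever flips a given variable, even if the instance is oriented;*
2. *whether greedy local search reaches a global optimum, even if the instance has exactly two peaks and only one pair of variables that sign-depend on each other.*

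*Hardness holds for every rule that follows $K$-steep ascents, for any $K$ given in binary.*

*Proof.* Both problems can be decided by simulating the search in polynomial space. Evaluating quantified formulas in conjunctive normal form is PSPACE-complete [17], and $\mathcal C_\Phi$ can be built in polynomial time. So the first claim follows from Propositions 1 and 2 and Theorem 7.

For the second claim, add a variable $q\leftarrow z$ after the last exit $z$, before assigning the weights. Then add one more variable $q'$ with the fitness terms $G(3qq'-q')$. Start with $q=q'=0$. The degree and pathwidth are unchanged, and
$$\nabla_q\mathcal C=G(2z+3q'-1),\qquad\nabla_{q'}\mathcal C=G(3q-1).$$
Only $q$ and $q'$ sign-depend on each other. At a peak the original circuit is at rest, so $z=0$ and $q=q'$. This gives exactly two peaks, and the one with $q=q'=1$ is fitter by $G$.

The original variables keep their targets and depths, so their flips still form an orderly ascent and the proof of Theorem 7 applies. If $\Phi$ is false, then $z$ stays 0, and so do $q$ and $q'$. If $\Phi$ is true, then some slow step is taken while $z=1$. Every improving flip of $q$ or $q'$ gains at least $G$, so both have risen before that step. Neither falls again. ∎

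## 5 Discussion

The sparsity in Theorem 8 is the best possible unless P = PSPACE. For degree 2 or treewidth 1, all ascents are at most quadratic [8, 9], so simulation decides both problems in polynomial time. Thus greed becomes PSPACE-hard to predict at exactly the degree and width where it first becomes slow. Our reduction also has only linearly many variables. Under the Exponential Time Hypothesis and by the sparsification lemma [7], no algorithm therefore predicts greed on these instances in time $2^{o(N)}$.

The usual ways of softening greed do not help. By Theorem 4, a random restart takes at least $3^{(1-\varepsilon)n}$ steps with probability $1-2^{-\Omega(n)}$, for any fixed $\varepsilon>0$. Choosing an improving flip with probability proportional to its gain fails too. At each step, this rule violates $K$-steepness with probability at most $N/K$, and an ascent has fewer than $2^N$ steps. With $K=N4^N$, it behaves as in Theorems 4 and 7 with probability at least $1-2^{-N}$.

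Two questions remain open. First, we have raised the growth rate per variable from $2^{1/6}\approx1.122$ to $3^{1/9}\approx1.130$, but we have not determined the optimal rate. Second, we have not settled the conjecture of Kaznatcheev and Volgering [13] that a polynomial ascent always exists at pathwidth 2. Oriented instances cannot refute it, because flipping their unstable variables in topological order reaches the peak in at most $N$ steps. Such a short ascent is available in $\mathcal C_\Phi$ as well, while greedy local search evaluates all of $\Phi$ on its way to the same peak.
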